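\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem*{A}{Theorem A}
\newtheorem*{B}{Theorem B}
\newtheorem*{Envelope}{Envelope Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The converse of Runge's theorem]
{Equidistant interpolation and analytic continuation: the converse of Runge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polynomials interpolating a continuous function $f$ at equidistant points of $[-1,1]$ converge uniformly only if $f$ is analytic in the Runge region. For every continuous $f$, the geometric rate of convergence or divergence determines the largest Runge domain to which $f$ can be continued. If $f$ is not analytic at the midpoint, the interpolants diverge geometrically outside a set of capacity zero. The results extend to nodes generated by any positive analytic density and, under a local hypothesis, to rows of multipoint Pad\'e approximants. They can fail after an arbitrarily small perturbation of the nodes.
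\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interpolation at equidistant points}
Polynomial interpolation at equally spaced points may diverge even for functions that are analytic on the whole interval. Runge \cite{runge} explained this in 1901 by means of the level curves of a logarithmic potential.

Let $f$ be continuous on $\Sigma=[-1,1]$, and let $L_nf$ be the polynomial of degree at most $n$ that interpolates $f$ at the points $-1+2k/n$, $0\le k\le n$. Put
$$
U(z)=\frac12\int_{-1}^1\log|z-x|\,dx,\qquad E(r)=\{z\in\C\,:\,e^{U(z)}<r\}.
$$
The domains $E(r)$ grow out of the origin as $r$ increases from $e^{U(0)}=1/e$. The domain $E(2/e)$, whose boundary passes through $\pm1$, is called the Runge region. We write $\|\cdot\|_K$ for the supremum norm on $K$.

\begin{A}
If $f$ continues analytically to $E(R)$ with $R>2/e$, then
$$
\limsup_{n\to\infty}\|f-L_nf\|_\Sigma^{1/n}\le\frac{2}{eR}<1.
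$$
\end{A}

This is Runge's theorem. A local version is due to Li and Saff \cite{lisaff}: if $f$ is bounded on $\Sigma$ and analytic at $0$, then $L_nf$ converges to $f$ near $0$.

In the opposite direction, Bernstein \cite{bernstein} showed in 1918 that the interpolants of $|x|$ diverge for $0<|x|<1$. Byrne, Mills and Smith \cite{bms} found the rate of divergence, and Revers \cite{revers} and Ganzburg \cite{ganzburg} treated $|x|^\alpha$. It is commonly stated that analyticity in the Runge region is necessary for convergence (see, for example, \cite[Chapter 13]{trefethen}). However, the proofs known to us either concern particular functions or assume that $f$ is analytic to begin with. They leave open whether the interpolants of some non-analytic function could converge.

Our purpose is to settle this question. Let $R(f)\in[1/e,+\infty]$ be the supremum of the numbers $r$ such that $f|_{E(r)\cap\Sigma}$ continues analytically to $E(r)$. Thus $R(f)=1/e$ exactly when $f$ is not analytic at $0$. We prove that
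\begin{equation}\label{formula}
\limsup_{n\to\infty}\|f-L_nf\|_\Sigma^{1/n}=\frac{2}{e\,R(f)}\qquad\text{for every } f\in C(\Sigma).
\end{equation}
In particular, if the interpolants converge uniformly, or merely grow subexponentially, then $f$ is analytic in the Runge region. We also prove that $L_nf(z)$ diverges at the exact rate $e^{U(z)}/R(f)$ wherever this number exceeds $1$, apart from a set of capacity zero. So the behavior that Bernstein found for $|x|$ is shared, up to such a set, by every continuous function that is not analytic at the midpoint.

\subsection{Row sequences of multipoint Pad\'e approximants}
Formula \eqref{formula} belongs to a family of inverse theorems in which a rate of approximation detects a continuation of the function. For interpolation tables with an arbitrary limit distribution $\mu$, Bello Hern\'andez and de la Calle Ysern \cite{bc} proved the following result. Here $\Pi_{n,m}$ is the rational interpolant at $n+1$ nodes with at most $m$ poles, $U$ and $E(r)$ are formed with $\mu$ in place of $dx/2$, and $\rho(K)=\max_Ke^U$.

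\begin{B}
Let the nodes lie in a compact set $\Sigma$ with connected complement, and let $f$ be holomorphic in a neighborhood of $\Sigma$. Let $K$ be a regular compact set on which $f$ is defined, and assume that $\rho(K)$ is attained outside the interior of $\Sigma$. If
$$
\limsup_{n\to\infty}\|f-\Pi_{n,m}\|_K^{1/n}\le\frac{\rho(K)}{R}<1,
$$
then $f$ continues meromorphically to $E(R)$ with at most $m$ poles.
\end{B}

The case $m=0$, $K=\Sigma$ is due to Grothmann \cite{grothmann}; see \cite{cm} for later work. For the roots of unity, Szabados \cite{szabados} obtained converse theorems for functions assumed to be analytic in the open disk.

Theorem B enlarges a region of analyticity that is given in advance. For general tables this hypothesis cannot be removed. Indeed, after an arbitrarily small displacement of the equidistant nodes, the interpolants of a nowhere analytic function may converge uniformly (Proposition \ref{perturb}). A proof of \eqref{formula} must therefore use the arithmetic of the grids $k/n$.

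This is done in Section \ref{grids}. There we show that a continuous function is analytic if it can be interpolated on every such grid by a holomorphic function whose growth is below the Nyquist rate. Section \ref{definitions} collects the notation and the estimates that we need. The main result, Theorem \ref{main}, is proved in Section \ref{continuation} for nodes generated by any positive analytic density on $[-1,1]$. For $m=0$ it assumes only that $f$ is continuous. For $m\ge1$ it assumes in addition that $f$ is analytic at finitely many specified points, which for equidistant nodes reduce to the midpoint.

\section{Definitions and auxiliary results}\label{definitions}

The letters $C$ and $c$ denote positive constants that may change from line to line. A property holds quasi-everywhere (q.e.) if it holds outside a set of logarithmic capacity zero.

\subsection{Potential theory}
From now on $\Sigma=[-1,1]$, and $d\mu=\varrho(x)\,dx$ is a probability measure on $\Sigma$ whose density is positive and analytic on the closed interval. Set
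$$
U(z)=\int_\Sigma\log|z-x|\,d\mu(x),\qquad E(r)=\{e^U<r\},\qquad r_0=\min_{\C} e^U .
$$
The function $U$ is continuous and subharmonic on $\C$, and harmonic off $\Sigma$.

\begin{lem}\label{potential}
\begin{itemize}
\item[i)] $U(x+iy)$ is a strictly increasing function of $|y|$.
\item[ii)] $U|_\R$ is strictly monotone on each of finitely many intervals covering $\R$. Its points of local minimum form a finite set $\mathcal M\subset(-1,1)$.
\item[iii)] If $a\in\mathcal M$, then $U(z)=U(a)+\pi\varrho(a)|\im z|+O(|z-a|^2)$ as $z\to a$.
\item[iv)] If $a\in\Sigma$, then $U(z)-U(a)=O\bigl(|z-a|\log(1/|z-a|)\bigr)$ as $z\to a$.
\end{itemize}
\end{lem}

\begin{proof}
Part i) is clear, and so is the monotonicity of $U$ on each half of $\R\setminus\Sigma$. Near $\Sigma$ and off it,
$$
U_x-iU_y=\int_\Sigma\frac{\varrho(t)\,dt}{z-t}=\varrho(z)\log\frac{z+1}{z-1}+\beta(z),
$$
where $\beta$ is holomorphic in a neighborhood of $\Sigma$ and real on $\Sigma$. This gives iv). It also shows that $U$ extends harmonically across $(-1,1)$ from above, with
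$$
U_y(x+i0)=\pi\varrho(x),\qquad U_x(x)=\varrho(x)\log\frac{1+x}{1-x}+\beta(x).
$$
The last function is analytic on $(-1,1)$ and tends to $\pm\infty$ as $x\to\pm1$. Parts ii) and iii) follow.
\end{proof}

By i) and ii), every component of $E(r)$ contains a subinterval of $\Sigma$. For $\varrho=1/2$ we have $\mathcal M=\{0\}$ and $r_0=1/e$.

We allow the constant $-\infty$ as a subharmonic function, and $u^*$ denotes the upper semicontinuous regularization of $u$. The next statement is Theorem 3.4.3 of \cite{ransford}.

\begin{Envelope}
Let $u_n$ be subharmonic and locally uniformly bounded above on an open set, and let $u=\limsup u_n$. Then $u^*$ is subharmonic and $u^*=u$ q.e. If $\phi\ge u^*$ is continuous, then $u_n\le\phi+o(1)$ locally uniformly.
\end{Envelope}

We also use two elementary facts. An inequality between subharmonic functions that holds almost everywhere holds everywhere. If $h$ is negative and subharmonic in a disk $\Delta$, then
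\begin{equation}\label{hopf}
h(z)\le-c\,\dist(z,\partial\Delta),\qquad z\in\Delta,
\end{equation}
where $c$ depends only on the radius and on a negative upper bound for $h$ on the concentric closed disk of half the radius (Hopf's lemma).

\subsection{Multipoint Pad\'e approximants}
Let $\gamma:[0,1]\to\Sigma$ be the inverse of $x\mapsto\mu([-1,x])$. It is analytic on $[0,1]$, and $\gamma'=1/(\varrho\circ\gamma)$. The nodes and the node polynomials are
$$
x_{n,k}=\gamma(k/n),\quad 0\le k\le n,\qquad w_{n+1}(z)=\prod_{k=0}^n(z-x_{n,k}).
$$
The choice $\varrho=1/2$ gives the equidistant nodes. Let $d_n(z)=\min_k|z-x_{n,k}|$.

\begin{lem}\label{nodes}
Uniformly on compact subsets of $\C$,
$$
|w_{n+1}(z)|=d_n(z)\,e^{nU(z)+O(\log n)}.
$$
In particular, $|w_{n+1}'(x_{n,k})|=e^{nU(x_{n,k})+O(\log n)}$.
\end{lem}

\begin{proof}
Put $b=\frac12\min\gamma'$ and $\lambda(t)=\log\max\{|z-\gamma(t)|,b/n\}$. This function first decreases and then increases, so its total variation on $[0,1]$ is $O(\log n)$. Hence
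$$
\sum_{k=0}^n\lambda(k/n)=n\int_0^1\lambda(t)\,dt+O(\log n)=nU(z)+O(\log n).
$$
At most one node is at distance less than $b/n$ from $z$. Therefore the sum on the left equals $\log\bigl(|w_{n+1}(z)|/d_n(z)\bigr)+O(\log n)$.
\end{proof}

Fix $f\in C(\Sigma)$ and an integer $m\ge0$. For $n>m$ choose polynomials $P_n$ and $Q_n$ such that
$$
\deg P_n\le n-m,\qquad \deg Q_n\le m,\qquad \|Q_n\|_\Sigma=1,
$$
and $P_n=Q_nf$ at the nodes $x_{n,0},\dots,x_{n,n}$. The quotient $\Pi_{n,m}=P_n/Q_n$ does not depend on this choice. When $m=0$ we take $Q_n=1$, and then $\Pi_{n,0}=L_nf$ is the Lagrange interpolant. If $Z_n$ is the set of zeros of $Q_n$, then on each compact set
\begin{equation}\label{denominator}
c\,\min\{1,\dist(z,Z_n)\}^m\le|Q_n(z)|\le C .
\end{equation}

We say that $f$ \emph{continues to an open set $G$ with at most $m$ poles} if some meromorphic function on $G$, with at most $m$ poles in all (counting multiplicities), equals $f$ on $G\cap\Sigma$. Let $R_m\in[r_0,+\infty]$ be the supremum of the numbers $r\ge r_0$ such that $f$ continues to $E(r)$ with at most $m$ poles, and put $D_m=E(R_m)$. This set may be empty. The continuations to the sets $E(r)$ are unique, so $f$ continues to $D_m$ with at most $m$ poles. We denote this continuation by $f$ as well.

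As in \cite{bc}, we work with the polynomials
$$
s_n=P_nQ_{n-1}-P_{n-1}Q_n=Q_nQ_{n-1}(\Pi_{n,m}-\Pi_{n-1,m}).
$$
Define
$$
v=\Bigl(\limsup_{n\to\infty}\frac1n\log|s_n|\Bigr)^*.
$$

\begin{lem}\label{upper}
The functions $\frac1n\log|s_n|$ are locally uniformly bounded above, and $v\le U-\log R_m$ on $\C$.
\end{lem}

\begin{proof}
Let $\omega$ be the monic polynomial whose zeros are the poles of $f$ in $D_m$. Then $\omega P_n$ has degree at most $n$, so it is the Lagrange interpolant of $g_n=\omega Q_nf$. Fix $0<r<R_m$. Choose a smooth function $\chi$, compactly supported in $D_m$, which equals $1$ near $\{e^U\le r\}$. If $D_m$ is empty, take $\chi=0$.

We apply the Cauchy--Pompeiu formula to $\chi g_n/w_{n+1}$ and subtract the partial fraction expansion of $\omega P_n/w_{n+1}$. For $z\notin\Sigma$ this gives
$$
\frac{(\chi g_n-\omega P_n)(z)}{w_{n+1}(z)}
=\frac1\pi\int\frac{g_n(\zeta)\,\bar\partial\chi(\zeta)}{w_{n+1}(\zeta)(z-\zeta)}\,dA(\zeta)
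-\sum_{k=0}^n\frac{((1-\chi)g_n)(x_{n,k})}{w_{n+1}'(x_{n,k})(z-x_{n,k})}.
$$
Only points where $e^U>r$ contribute to the right-hand side. Moreover, $1/d_n(\zeta)\le\sum_k1/|\zeta-x_{n,k}|$. By Lemma \ref{nodes},
$$
|\chi g_n-\omega P_n|\le n^Ce^{nU}r^{-n}
$$
for large $n$, locally uniformly off $\Sigma$. Since
$$
\omega s_n=Q_{n-1}(\omega P_n-\chi g_n)-Q_n(\omega P_{n-1}-\chi g_{n-1}),
$$
a bound of the same form holds for $\omega s_n$. The maximum principle on large disks gives the first assertion. We also obtain $v\le U-\log r$ almost everywhere, hence everywhere. Now let $r\to R_m$.
\end{proof}

Thus $v$ is subharmonic, and the open set
$$
G=\{z\in\C\,:\,v(z)<0\}
$$
contains $D_m$. The first part of the next proof is Gonchar's argument for convergence in content \cite{gonchar}.

\begin{lem}\label{tail}
There are a polynomial $Q\not\equiv0$ of degree at most $m$ and a function $P$ holomorphic on $G$ with the following properties.
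\begin{itemize}
\item[i)] If $z_0\in G$ and $\lambda>v(z_0)$, then $e_n=Q_nP-QP_n$ satisfies $|e_n|\le Ce^{n\lambda}$ in a neighborhood of $z_0$.
\item[ii)] $P=Qf$ on $G\cap\Sigma$. Thus $f$ continues to $G$ with at most $m$ poles.
\end{itemize}
Furthermore, $v-U$ is subharmonic on $G$.
\end{lem}

\begin{proof}
Choose a subsequence $\Lambda$ along which $Q_n$ has a limit $Q$. Then $\|Q\|_\Sigma=1$.

Let $z_0\in G$ and $v(z_0)<\lambda'<\lambda<0$. By the Envelope Lemma, $|s_n|\le Ce^{n\lambda'}$ on a disk in $G$ centered at $z_0$. Since $\sum n^{-2}<\infty$, this disk contains a circle $\Gamma$ centered at $z_0$ with $\dist(\Gamma,Z_n)\ge n^{-2}$ for all large $n$. By \eqref{denominator}, $\Pi_{n,m}$ converges uniformly on $\Gamma$ to a function $F$, and $|Q_nF-P_n|\le Ce^{n\lambda}$ there.

Hence $P_n\to QF$ on $\Gamma$ along $\Lambda$. By the maximum principle, $\{P_n\}_{n\in\Lambda}$ converges locally uniformly on $G$ to a holomorphic function $P$. On $\Gamma$ we have $e_n=Q(Q_nF-P_n)$, and i) follows by the maximum principle again.

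At the nodes in $G$ we have $e_n=Q_n(P-Qf)$. Let the nodes tend to a point of $G\cap\Sigma$, with $n\in\Lambda$. We obtain $Q(P-Qf)=0$ on $G\cap\Sigma$, which gives ii) by continuity.

It follows that $e_n$ vanishes at every node in $G$, so $e_n/w_{n+1}$ is holomorphic on $G$. By i) and Cauchy's estimate for $e_n'$, we have $|e_n|\le Ce^{n\lambda}d_n$ near $z_0$. Lemma \ref{nodes} and the Envelope Lemma then show that
$$
H=\Bigl(\limsup_{n\to\infty}\frac1n\log\Bigl|\frac{e_n}{w_{n+1}}\Bigr|\Bigr)^*
$$
is subharmonic on $G$ and that $H\le v-U$. On the other hand, the identity $Qs_n=Q_ne_{n-1}-Q_{n-1}e_n$ gives $v\le U+H$ almost everywhere on $G$, hence everywhere on $G$. So $v-U=H$.
\end{proof}

\section{Analyticity from the values on equidistant grids}\label{grids}

The aim of this section is the following local theorem.

\begin{thm}\label{nyquist}
Let $\Delta$ be a disk centered at $t_0\in\R$, and let $\varphi$ be continuous on $\Delta\cap\R$. Suppose that for all large $n$ there is a function $F_n$, holomorphic on $\Delta$, such that $F_n(k/n)=\varphi(k/n)$ whenever $k\in\Z$ and $k/n\in\Delta$. Suppose also that
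\begin{equation}\label{growth}
\frac1n\log|F_n(t)|\le\sigma|\im t|+\kappa|t-t_0|^2+o(1)
\end{equation}
uniformly on $\Delta$, where $\sigma<\pi$ and $\kappa>0$. Then $\varphi$ is analytic at $t_0$.
\end{thm}

The constant $\pi$ is sharp. Every bounded $\varphi$ is interpolated by a truncated cardinal series that satisfies \eqref{growth} with $\sigma=\pi$.

We work on $\T=\R/\Z$. In this section $\|\cdot\|$ is the supremum norm on $\T$, $\mathbf e_\xi(t)=e^{2\pi i\xi t}$, and $\mathcal T_X$ is the space of trigonometric polynomials of degree at most $X$. For an integer $\nu\ge1$ put
$$
S_\nu(u)=\frac1\nu\sum_{k=0}^{\nu-1}u\Bigl(\frac k\nu\Bigr),\qquad
A_\nu(u)=\frac1{2\nu}\sum_{k=0}^{2\nu-1}(-1)^ku\Bigl(\frac k{2\nu}\Bigr).
$$
Then
\begin{equation}\label{alias}
A_\nu(u)=S_\nu(u)-S_{2\nu}(u),\qquad A_\nu(u)=\sum_{j\text{ odd}}\hat u(j\nu).
\end{equation}
The second identity is valid when the Fourier series of the continuous function $u$ converges absolutely.

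Condition \eqref{growth} will show that $A_\nu(\varphi T)$ is small for suitable $T$ of low degree. It is natural to recover the Fourier coefficients from \eqref{alias} by M\"obius inversion, a classical device (see \cite{wintner}). This is not legitimate for functions that are only continuous: there are nonzero even continuous functions all of whose Riemann sums $S_\nu$ vanish \cite{bateman}. So we must first gain some regularity.

\begin{lem}\label{regularity}
For each $0<\delta\le1/4$ there is an integer $M\ge1$ with the following property. Let $g\in C(\T)$ and $B>0$ satisfy
\begin{itemize}
\item[a)] $|A_\nu(gT)|\le B\nu^{-2}\|T\|$ for all $\nu\ge1$ and $T\in\mathcal T_{\delta\nu}$;
\item[b)] $|g(t)|\le B\dist(t,M^{-1}\Z)$ for all $t$.
\end{itemize}
Then $\sum_{|\xi|>X}|\hat g(\xi)|=O(X^{-1/2})$ as $X\to\infty$.
\end{lem}

\begin{proof}
The proof has four parts. In part 1 we turn a) into two statements about local sums on a grid. In part 2 we combine them to express the value of the function at a rational point through its integral means. Part 3 passes to irrational points by means of continued fractions, and part 4 is an iteration. The constants $C$, and those implied by $O(\cdot)$ in parts 1--3, depend only on $\delta$.

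1. Fix a real even Schwartz function $\psi$ whose Fourier transform $\hat\psi(\xi)=\int\psi(y)e^{-2\pi i\xi y}dy$ takes values in $[0,1]$, equals $1$ on $[-\delta/4,\delta/4]$, and vanishes outside $[-\delta/2,\delta/2]$. Then $\psi(0)>0$, and Poisson's formula gives
\begin{equation}\label{poisson}
\sum_{k\in\Z}\psi(k)=1,\qquad\sum_{k\in\Z}(-1)^k\psi(k)=0.
\end{equation}
For $s>0$ put
$$
V_su(t)=\int_\R\psi(y)\,u(t+sy)\,dy.
$$
The operator $V_s$ maps $C(\T)$ into $\mathcal T_{\delta/(2s)}$ and is the identity on $\mathcal T_{\delta/(4s)}$.

Fix an integer $N\ge1$ and set $u=g-V_{1/N}g$. If $\nu\ge N/2$ and $T\in\mathcal T_{\delta\nu}$, then $T\,V_{1/N}g$ has degree less than $\nu$ and is annihilated by $A_\nu$. So a) holds with $u$ in place of $g$ for these $\nu$.

Let $n\ge N$ be even and let $x\in n^{-1}\Z$. The function
$$
T(t)=n\sum_{j\in\Z}\psi\bigl(n(t-x+j)\bigr)=\sum_{\xi\in\Z}\hat\psi(\xi/n)\,\mathbf e_\xi(t-x)
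$$
belongs to $\mathcal T_{\delta n/2}$, and $\|T\|\le2n$. The bound for $A_{n/2}(uT)$ reads
\begin{equation}\label{alternating}
\Bigl|\sum_{k\in\Z}(-1)^k\psi(k)\,u(x+k/n)\Bigr|\le\frac{8B}n.
\end{equation}
Since $u$ is continuous, \eqref{alias} gives $S_n(uT)-\int_\T uT=\sum_{j\ge0}A_{2^jn}(uT)$. Hence
\begin{equation}\label{quadrature}
\Bigl|\sum_{k\in\Z}\psi(k)\,u(x+k/n)-V_{1/n}u(x)\Bigr|\le\frac{3B}n.
\end{equation}

2. For $h>0$ define
$$
W_hu=\frac2{\psi(0)}\sum_{k\ge1}(-1)^{k-1}\psi(k)\,V_{kh}u\ \in\ \mathcal T_{\delta/(2h)}.
$$
Differentiating the kernel of $V_s$, we find
\begin{equation}\label{smooth}
\|h\,\partial_tW_hu\|+\|h\,\partial_hW_hu\|\le C\|u\|.
\end{equation}
For an integer $p\ge2$ write $\ell(p)=2p^3\,p!$. We claim that, for every rational number $x$ with denominator $q$,
\begin{equation}\label{key}
|u(x)-W_hu(x)|\le C\bigl(p^{-3}\|u\|+Bh\bigr)
\quad\text{if}\quad h\le\min\Bigl\{\frac1{q\,\ell(p)},\frac1{pN}\Bigr\}.
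\end{equation}

Assume first that $h=1/n$, where $n$ is a multiple of $2q\,p!$. For $1\le l\le p$, the number $n/l$ is an even multiple of $q$, and $n/l\ge N$. So \eqref{alternating} and \eqref{quadrature} apply at $x$ with $n/l$ in place of $n$. We evaluate in two ways the double sum
$$
\mathcal S=\sum_{k,l\in\Z}(-1)^k\psi(k)\psi(l)\,u(x+klh).
$$

Sum first over $k$. For $l=0$ the inner sum vanishes by \eqref{poisson}. For $1\le|l|\le p$ it is $O(B|l|h)$ by \eqref{alternating}. The terms with $|l|>p$ contribute $O(p^{-3}\|u\|)$, because $\psi$ decays rapidly. Thus $\mathcal S=O(p^{-3}\|u\|+Bh)$.

Now sum first over $l$. For $k=0$ the inner sum is $u(x)$ by \eqref{poisson}. For $1\le|k|\le p$ it is $V_{|k|h}u(x)+O(B|k|h)$ by \eqref{quadrature}. Thus
$$
\mathcal S=\psi(0)\bigl(u(x)-W_hu(x)\bigr)+O(p^{-3}\|u\|+Bh).
$$
Comparing the two evaluations gives \eqref{key} for these values of $h$.

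For a general $h$, let $n$ be the least multiple of $2q\,p!$ with $n\ge1/h$. Then $1\le nh\le1+p^{-3}$, and \eqref{key} follows from the previous case and \eqref{smooth}.

3. Fix $p\ge2$; its value will be chosen in part 4. Put $p(q)=\lfloor\sqrt{\log q}\rfloor$. Choose an integer $q_*$, depending only on $p$, such that for all $q\ge q_*$
\begin{equation}\label{qstar}
\begin{gathered}
p(q)\ge2,\qquad\ell(p(q))\le\sqrt q,\qquad p(q)\,\ell(p)\le\sqrt q,\\
(\log q)^{-1/2}+\ell(p)/q\le p^{-3}.
\end{gathered}
\end{equation}
Set $M=q_*!$. For $N\ge\ell(p)$ and $h=1/(pN)$ we shall prove that
\begin{equation}\label{contraction}
\|u-W_hu\|\le Cp^{-3}\|u\|+CB\,\ell(p)/N.
\end{equation}

By continuity, it suffices to estimate $u-W_hu$ at an irrational point $t$. Let $x_i=a_i/q_i$ be the convergents of the continued fraction of $t$. Recall that
$$
|t-x_i|\le|x_{i+1}-x_i|=\frac1{q_iq_{i+1}},\qquad q_{i+2}\ge2q_i.
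$$
Choose $j$ such that $q_j\le1/(\ell(p)h)<q_{j+1}$. Then $|t-x_j|\le\ell(p)h/q_j$.

Suppose that $q_j<q_*$. Then $x_j\in M^{-1}\Z$, so $|g(y)|\le B|y-x_j|$ for all real $y$. Therefore $|u(y)|\le CB(|y-x_j|+1/N)$, and so
$$
|u(t)|+|W_hu(t)|\le CB\,\ell(p)/N.
$$

Suppose now that $q_j\ge q_*$. For $i\ge j$ put $p_i=p(q_i)$ and $h_i=1/(q_{i+1}\sqrt{q_i})$. By \eqref{qstar},
$$
q_{i+1}\,\ell(p_i)\,h_i\le1,\qquad p_ih_i\le\frac{p_i\,\ell(p)}{\sqrt{q_i}}\,h\le h\le\frac1N.
$$
So \eqref{key}, with parameters $p_i$ and $h_i$, applies at both $x_i$ and $x_{i+1}$. These two points are at distance $h_i/\sqrt{q_i}$ from each other. With \eqref{smooth} we obtain
$$
|u(x_{i+1})-u(x_i)|\le C\bigl((\log q_i)^{-3/2}\|u\|+Bh_i\bigr).
$$
We sum over $i\ge j$. Since $q_{i+2}\ge2q_i$ and $u(x_i)\to u(t)$,
$$
|u(t)-u(x_j)|\le C\bigl((\log q_*)^{-1/2}\|u\|+Bh\bigr).
$$
Moreover, \eqref{key} with parameters $p$ and $h$ applies at $x_j$, and \eqref{smooth} gives
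$$
|W_hu(x_j)-W_hu(t)|\le C\,\ell(p)\|u\|/q_*.
$$
Adding the three estimates and using \eqref{qstar}, we arrive at \eqref{contraction}.

4. Write $\varepsilon(N)=\|g-V_{1/N}g\|$. The polynomial $V_{1/N}g+W_hu$ differs from $g$ by $u-W_hu$, and it is reproduced by $V_{1/(2pN)}$. Hence \eqref{contraction} gives
$$
\varepsilon(2pN)\le C_0\,p^{-3}\varepsilon(N)+C_0B\,\ell(p)/N,\qquad N\ge\ell(p),
$$
where $C_0$ depends only on $\delta$. Choose $p$ with $C_0p^{-3}\le1/(4p)$. This fixes $M$ in terms of $\delta$, and it shows that $N\varepsilon(N)$ is bounded along the sequence $N=\ell(p)(2p)^i$.

Thus $g$ is within $O(1/X)$ of $\mathcal T_X$, and Parseval's identity yields $\sum_{|\xi|>X}|\hat g(\xi)|^2=O(X^{-2})$. The lemma follows by applying the Cauchy--Schwarz inequality on dyadic blocks.
\end{proof}

M\"obius inversion is now available, and it gives much more than smoothness.

\begin{propo}\label{aliasing}
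Let $J\subsetneq\T$ be an open arc, and let $\varphi$ be bounded on $\T$ and continuous on $J$. Suppose that there are $C,c,\delta>0$ such that
\begin{equation}\label{gap}
|A_\nu(\varphi T)|\le C\bigl(e^{-c\nu}\|T\|+\|T\|_{\T\setminus J}\bigr)
\end{equation}
for all $\nu\ge1$ and $T\in\mathcal T_{\delta\nu}$. Then $\varphi$ is analytic on $J$.
\end{propo}

\begin{proof}
We may assume that $\delta\le1/2$. Fix $t_0\in J$ and closed arcs $J_2\subset J_1\subset J$, with $t_0$ interior to $J_2$ and $J_2$ interior to $J_1$. Let $\chi$ be a smooth function supported in $J$ and equal to $1$ on $J_1$. Let $M$ be the integer given by Lemma \ref{regularity} for $\delta/2$, and put
$$
\theta=1-\mathbf e_M,\qquad g=\varphi\chi\theta\in C(\T).
$$

1. The function $g$ satisfies condition b) of the lemma. To check a), let $\tau_\nu\in\mathcal T_{\delta\nu/2}$ be the Fourier partial sum of $\chi\theta$. Then $\|\chi\theta-\tau_\nu\|\le C\nu^{-2}$, and in particular $\|\tau_\nu\|_{\T\setminus J}\le C\nu^{-2}$. For $T\in\mathcal T_{\delta\nu/2}$, we apply \eqref{gap} to $\tau_\nu T$ and obtain $|A_\nu(gT)|\le C\nu^{-2}\|T\|$. So Lemma \ref{regularity} applies to $g$.

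There are $b>0$ and $T_N\in\mathcal T_N$, $N\ge1$, such that $0\le T_N\le1$ and
$$
1-T_N\le Ce^{-bN}\ \text{ on }J_2,\qquad T_N\le Ce^{-bN}\ \text{ off }J_1.
$$
For instance, convolve the indicator of an intermediate arc with the normalized kernel $\cos^{2N}\pi t$. We may assume that $b\le c$. Put $g_N=gT_N$. By Lemma \ref{regularity},
\begin{equation}\label{tails}
\sum_{|\xi|>X}|\hat g_N(\xi)|\le CNX^{-1/2},\qquad X\ge2N.
\end{equation}

2. Fix an integer $L\ge(M+2)/\delta$. Let $N$ be large, $\nu\ge LN$, and $\eta\in\{-1,0,1\}$. Then $\theta T_N\mathbf e_{-\eta}\in\mathcal T_{\delta\nu}$ and $\|g_N-\varphi\theta T_N\|\le Ce^{-bN}$. So \eqref{gap} gives
$$
|A_\nu(g_N\mathbf e_{-\eta})|\le Ce^{-bN},
$$
with $C$ independent of $N$ and $\nu$. Write $\beta_\eta(\nu)=\hat g_N(\eta+\nu)+\hat g_N(\eta-\nu)$. By \eqref{alias}, $A_\nu(g_N\mathbf e_{-\eta})$ is the sum of $\beta_\eta(j\nu)$ over the odd $j\ge1$. If $\mob$ denotes the M\"obius function, then for every $X\ge1$
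$$
\sum_{\substack{d\le X\\ d\text{ odd}}}\mob(d)\,A_{d\nu}(g_N\mathbf e_{-\eta})
=\beta_\eta(\nu)+\sum_{\substack{j>X\\ j\text{ odd}}}\beta_\eta(j\nu)\sum_{\substack{d\mid j\\ d\le X}}\mob(d).
$$
The number of divisors of $j$ is $O(j^{1/4})$. By \eqref{tails}, applied on dyadic blocks, the last series is $O(NX^{-1/4})$ for $X\ge2N$. The left-hand side is $O(Xe^{-bN})$. Taking $X=e^{bN/2}$, we obtain
\begin{equation}\label{beta}
|\beta_\eta(\nu)|\le CNe^{-bN/8},\qquad\nu\ge LN.
\end{equation}

3. To separate the positive frequencies from the negative ones, observe that
\begin{align*}
\beta_1(\nu+1)-\beta_0(\nu)&=\hat g_N(\nu+2)-\hat g_N(\nu),\\
\beta_{-1}(\nu+1)-\beta_0(\nu)&=\hat g_N(-\nu-2)-\hat g_N(-\nu).
\end{align*}
By \eqref{beta}, the Fourier coefficients of $(1-\mathbf e_2)g_N$ are $O(Ne^{-bN/8})$ for $|\xi|\ge LN+2$. We use this bound for $|\xi|\le e^{bN/10}$ and \eqref{tails} for larger $|\xi|$. It follows that the Fourier sum $Y_N$ of $(1-\mathbf e_2)g_N$ of order $LN+1$ approximates this function within $CNe^{-bN/40}$. Consequently,
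$$
\|(1-\mathbf e_2)\theta\varphi-Y_N\|_{J_2}\le CNe^{-bN/40}.
$$

By the Bernstein--Walsh lemma \cite[Theorem 5.5.7]{ransford}, applied in the variable $e^{2\pi it}$, for each $\epsilon>0$ there is a complex neighborhood of $t_0$ on which $|T|\le e^{\epsilon\deg T}\|T\|_{J_2}$ for all trigonometric polynomials $T$. Hence $\sum(Y_{N+1}-Y_N)$ converges uniformly in a complex neighborhood of $t_0$, and $(1-\mathbf e_2)\theta\varphi$ is analytic at $t_0$. So $\varphi$ is meromorphic at $t_0$. Being continuous there, it is analytic.
\end{proof}

\begin{rem}
In particular, a continuous periodic function is analytic if, on every grid of $2\nu$ points, its discrete Fourier coefficients are $O(e^{-c\nu})$ at the frequencies $\xi$ with $|\xi-\nu|\le\delta\nu$. Here $\delta>0$ may be arbitrarily small.
\end{rem}

\begin{proof}[Proof of Theorem \ref{nyquist}]
Choose $\delta,\epsilon>0$ with $\sigma+\pi\delta=\pi-\epsilon$. Then choose $0<\rho<\min\{1/4,\epsilon/(8\kappa)\}$ so that $\Delta$ contains the closed disk of radius $2\rho$ centered at $t_0$. For $n=2\nu$ put
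$$
\chi_n(t)=\Bigl(\frac{8\kappa n}\pi\Bigr)^{1/2}\int_{t_0-\rho/4}^{t_0+\rho/4}e^{-8\kappa n(t-s)^2}\,ds.
$$
On the real line $0\le\chi_n\le1$. On $J=(t_0-\rho/8,t_0+\rho/8)$ we have $1-\chi_n\le Ce^{-cn}$.

Let $\mathcal R_n$ be a rectangle with horizontal sides on $\im t=\pm\rho/2$, and with vertical sides, one on each side of $t_0$, that pass through points of $n^{-1}(\Z+\frac12)$ at distance between $\rho$ and $\rho+1/n$ from $t_0$. For $T\in\mathcal T_{\delta\nu}$ the residue theorem gives
\begin{equation}\label{residue}
\frac1n\sum_{k/n\in\mathcal R_n}(-1)^k(\varphi\chi_nT)(k/n)=\frac1{2i}\int_{\partial\mathcal R_n}\frac{F_n(t)\chi_n(t)T(t)}{\sin\pi nt}\,dt.
\end{equation}
On $\partial\mathcal R_n$, for large $n$,
$$
|t-t_0|^2\le2\rho^2,\qquad|\sin\pi nt|\ge ce^{\pi n|\im t|},\qquad|T(t)|\le\|T\|e^{\pi\delta n|\im t|}.
$$
So the integrand is bounded by $\|T\|e^{n(\lambda+o(1))}$, where
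$$
\lambda=-\frac{\epsilon\rho}2+2\kappa\rho^2+2\kappa\rho^2<0
$$
on the horizontal sides, and
$$
\lambda=2\kappa\rho^2+8\kappa\Bigl(\frac14-\frac9{16}\Bigr)\rho^2<0
$$
on the vertical sides. Hence \eqref{residue} is $O(e^{-cn}\|T\|)$.

The terms of \eqref{residue} with $k/n\notin J$ contribute $O(\|T\|_{\T\setminus J})$. In the remaining terms we may replace $\chi_n$ by $1$, at a cost of $O(e^{-cn}\|T\|)$. Thus the periodic function that equals $\varphi$ on $J$ and vanishes on $\T\setminus J$ satisfies \eqref{gap} for large $\nu$. After enlarging $C$, it satisfies \eqref{gap} for all $\nu$, and Proposition \ref{aliasing} completes the proof.
\end{proof}

\section{Analytic and meromorphic continuation}\label{continuation}

We return to the nodes $x_{n,k}=\gamma(k/n)$ and the notation of Section \ref{definitions}. The following is our main theorem.

\begin{thm}\label{main}
Let $f\in C(\Sigma)$ and $m\ge0$. If $m\ge1$, assume also that $f$ is analytic at the points of the finite set $\mathcal M$. Suppose that $R_m<+\infty$. Then $v=U-\log R_m$ on $\C$, and
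\begin{equation}\label{lower}
\limsup_{n\to\infty}|\Pi_{n,m}(z)-\Pi_{n-1,m}(z)|^{1/n}\ge\frac{e^{U(z)}}{R_m}\qquad\text{q.e. in }\C.
\end{equation}
For $m=0$, equality holds in \eqref{lower} q.e.
\end{thm}

\begin{proof}
It suffices to prove that $v=U-\log R_m$. The other assertions then follow from the Envelope Lemma and the upper bound in \eqref{denominator}.

We argue by contradiction and show that $f$ continues beyond $D_m$. Part 1 follows the maximum principle argument of \cite{grothmann} and \cite{bc}. Parts 2 and 3 treat the points of $\Sigma$, where that argument gives no information.

1. Put $h=v-U+\log R_m$. By Lemmas \ref{upper} and \ref{tail}, $h\le0$ on $\C$, and $h$ is subharmonic on the domain $\Omega=(\C\setminus\Sigma)\cup G$. If $h$ vanishes at a point of $\Omega$, then it vanishes on all of $\Omega$, and $v=U-\log R_m$ everywhere. So suppose that
$$
h<0\quad\text{on }\Omega.
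$$
Consider the nonempty compact set $K=\{e^U\le R_m\}$. On $K$ we have $v\le h$, so $K\setminus\Sigma\subset G$. Also $D_m\subset G$. It remains to examine the points $a\in\Sigma$ with $U(a)=\log R_m$.

2. Suppose that $a\notin\mathcal M$. By Lemma \ref{potential}, $D_m$ contains an open real interval with endpoint $a$. Say it is $(a,a+\rho_0)$; the other case is symmetric. Then $\Omega$ contains the disk $|z-a|<\rho_0$ slit along $(a-\rho_0,a]$.

The function $\zeta\mapsto h(a+\zeta^2)$ is therefore negative and subharmonic on a half-disk in the right half-plane. Applying \eqref{hopf} in a disk tangent to the imaginary axis at $0$, we obtain
$$
h(z)\le-c\,|z-a|^{1/2}\qquad\text{for }z\text{ near }a\text{ with }|\arg(z-a)|\le\pi/2.
$$
We now average $v=h+U-U(a)$ over the circle $|z-a|=\rho$. Since $h\le0$ everywhere, Lemma \ref{potential} iv) gives
$$
v(a)\le-\frac c2\sqrt\rho+C\rho\log\frac1\rho,
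$$
which is negative for small $\rho$. Hence $a\in G$.

3. Suppose that $a\in\mathcal M$. By Lemma \ref{potential} i) and ii), $a$ is an isolated point of $K$. We claim that $f$ is analytic at $a$. For $m\ge1$ this is a hypothesis, so let $m=0$.

We apply \eqref{hopf} in disks of a fixed radius tangent to $\R$ from above and from below. It gives $h(z)\le-c|\im z|$ near $a$, and we may take $c<\pi\varrho(a)$. By Lemma \ref{potential} iii),
$$
v(z)\le\phi(z):=(\pi\varrho(a)-c)\,|\im z|+C|z-a|^2
$$
near $a$. Now $s_n=L_nf-L_{n-1}f$, and $\phi$ is continuous and nonnegative. Summing the bounds for $s_n$ given by the Envelope Lemma, we get
$$
\frac1n\log|L_nf|\le\phi+o(1)
$$
uniformly in a neighborhood of $a$.

Let $a=\gamma(t_0)$. For complex $t$ near $t_0$,
$$
\im\gamma(t)=\frac{\im t}{\varrho(a)}+O(|t-t_0|^2).
$$
Thus the functions $F_n=(L_nf)\circ\gamma$ satisfy \eqref{growth} with $\sigma=\pi-c/\varrho(a)<\pi$. They interpolate $f\circ\gamma$ at the points $k/n$. By Theorem \ref{nyquist}, $f\circ\gamma$ is analytic at $t_0$, and the claim follows.

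4. We have shown that $K$ is the disjoint union of a compact subset of $G$ and a finite set of points at which $f$ is analytic. Take disjoint small neighborhoods of these two sets. By Lemma \ref{tail}, $f$ continues to their union with at most $m$ poles. This union contains $E(r)$ for some $r>R_m$, which contradicts the definition of $R_m$.
\end{proof}

\begin{rem}
We do not know whether the hypothesis at the points of $\mathcal M$ can be dropped when $m\ge1$. It is used only in part 3. Also, \eqref{lower} allows an exceptional set of capacity zero, so it does not answer the question, raised in \cite{bc}, of divergence at every point.
\end{rem}

As a first consequence we obtain Theorem B for the present tables, without analyticity on $\Sigma$ and without the requirement of convergence.

\begin{cor}\label{inverse}
Let $f$ and $m$ satisfy the continuity and analyticity hypotheses of Theorem \ref{main}. Let $K$ be a compact set that has positive capacity in every neighborhood of each of its points. If
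$$
\limsup_{n\to\infty}\|F-\Pi_{n,m}\|_K^{1/n}\le\frac{\rho(K)}R
$$
for some function $F$ on $K$ and some $R>0$, then $R_m\ge R$.
\end{cor}

\begin{proof}
We may assume that $R_m<+\infty$. By \eqref{lower}, $e^U/R_m\le\rho(K)/R$ q.e. on $K$. The hypothesis on $K$ and the continuity of $U$ extend this inequality to all of $K$. Now take a point where $e^U=\rho(K)$.
\end{proof}

For polynomial interpolation we get exact rates for every continuous function.

\begin{cor}\label{rates}
Let $f\in C(\Sigma)$. Then $L_nf\to f$ locally uniformly on $D_0$, and
\begin{align*}
\limsup_{n\to\infty}|f(z)-L_nf(z)|^{1/n}&=\frac{e^{U(z)}}{R_0}<1&&\text{q.e. in }D_0,\\
\limsup_{n\to\infty}|L_nf(z)|^{1/n}&=\frac{e^{U(z)}}{R_0}>1&&\text{q.e. in }\{e^U>R_0\}.
\end{align*}
Moreover,
$$
\limsup_{n\to\infty}\|f-L_nf\|_\Sigma^{1/n}=\frac{\rho(\Sigma)}{R_0}.
$$
\end{cor}

\begin{proof}
For $m=0$ we have $Q=1$ and $e_n=f-L_nf$ on $D_0$. So Lemmas \ref{upper} and \ref{tail} give the convergence and the upper bound in $D_0$. They also give the upper bound on $\Sigma$ when $\Sigma\subset D_0$.

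The remaining upper bounds concern rates that are at least $1$. They follow by summing the bounds for $s_n=L_nf-L_{n-1}f$ provided by Lemma \ref{upper} and the Envelope Lemma.

The lower bounds are trivial if $R_0=+\infty$. Otherwise they follow from \eqref{lower} and Corollary \ref{inverse}.
\end{proof}

For $\varrho=1/2$ we have $\rho(\Sigma)=2/e$ and $R_0=R(f)$, so the last identity is \eqref{formula}. We record the two extreme cases.

\begin{cor}[Converse of Runge's theorem]\label{converse}
Let $f\in C[-1,1]$, and let $L_nf$ be its interpolants at equidistant nodes.
\begin{itemize}
\item[i)] $\limsup_{n\to\infty}\|L_nf\|_\Sigma^{1/n}\le1$ if and only if $f$ continues analytically to the Runge region $E(2/e)$. In particular, this continuation exists whenever $L_nf$ converges uniformly on $[-1,1]$.
\item[ii)] If $f$ is not analytic at $0$, then $\limsup_{n\to\infty}\|L_nf\|_\Sigma^{1/n}=2$, and $L_nf(z)$ is unbounded for quasi-every $z\in\C$. For quasi-every $x\in(-1,1)$,
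$$
\limsup_{n\to\infty}|L_nf(x)|^{1/n}=(1+x)^{(1+x)/2}(1-x)^{(1-x)/2}.
$$
\end{itemize}
\end{cor}

\begin{proof}
This is Corollary \ref{rates}, together with the formula
$$
2\bigl(U(x)-U(0)\bigr)=(1+x)\log(1+x)+(1-x)\log(1-x),\qquad -1<x<1.
$$
\end{proof}

The rate in ii) is the one found for $|x|$ in \cite{bms}.

Finally, we show that the exact position of the nodes matters, and not only their distribution. The example is a lacunary Chebyshev series of the kind introduced by Bernstein.

\begin{propo}\label{perturb}
Let $\{\epsilon_n\}$ be any sequence of positive numbers. There are a nowhere analytic function $f\in C(\Sigma)$ and, for each $n$, distinct nodes $\tilde x_{n,k}\in\Sigma$ with $|\tilde x_{n,k}-x_{n,k}|\le\epsilon_n$, such that the polynomials interpolating $f$ at these nodes converge to $f$ uniformly on $\Sigma$.
\end{propo}

\begin{proof}
We may assume that $2\epsilon_n$ is smaller than the distance between any two of the nodes $x_{n,k}$. Put
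$$
f(x)=\sum_{i\ge0}(2/3)^i\cos(N_i\arccos x),
$$
where $N_0=1$ and the ratios $N_{i+1}/N_i\ge3$ are odd integers, chosen successively and sufficiently large. Let $f_j$ be the sum of the terms with $i\le j$. It is a polynomial of degree $N_j$.

At the points $y_l=\cos(l\pi/N_{j+2})$, $0\le l\le N_{j+2}$, we have
$$
(f-f_{j+1})(y_l)=2(-1)^l(2/3)^{j+1}.
$$
Since $\|f_{j+1}-f_j\|_\Sigma=(2/3)^{j+1}$, the function $f-f_j$ has a zero between any two consecutive points $y_l$. If $N_{j+2}$ is large enough, it therefore has a zero $\tilde x_{n,k}$ within $\epsilon_n$ of $x_{n,k}$ whenever $N_j\le n<N_{j+1}$ and $0\le k\le n$. For these $n$ the interpolant is $f_j$, and $f_j\to f$ uniformly.

We also take $N_{j+2}$ so large that $f_{j+1}$ varies by at most $(2/3)^{j+1}$ between consecutive points $y_l$. Then the difference quotient of $f$ between such points is at least $3(2/3)^{j+1}N_{j+2}/\pi$ in modulus, and this tends to infinity. So $f$ is not Lipschitz on any interval.
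\end{proof}

\end{document}
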